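\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\calB}{\mathcal B}
\newcommand{\calT}{\mathcal T}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Self-similar diffusion and invariant cones]{Self-similar diffusion for coupled hyperbolic systems. Total variation bounds by invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutin, Coquel, and LeFloch used self-similar vanishing diffusion to solve the Riemann problem for two hyperbolic systems coupled at a possibly resonant interface. We give a short proof of their existence and convergence theorem which uses no wave interaction estimate. When the coefficients are frozen, the diffusive flux obeys a linear system that has a basis of solutions confined to narrow cones around fixed eigenvectors. The uniform total variation bound then reduces to the inversion of one $N\times N$ matrix. We also make explicit a transversality condition that is tacit in the original argument, and show by an example that it cannot be omitted.
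\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Riemann problem for two nonlinear hyperbolic systems, posed in $x<0$ and $x>0$ and coupled at $x=0$. Boutin, Coquel, and LeFloch \cite{BCL1} combine the two models into the augmented system
\begin{equation}\label{aug}
A_0(u,v)\,\del_t u+A_1(u,v)\,\del_x u=0,\qquad \del_t v=0,
\end{equation}
where $u\in\RR^N$ and the color function $v$ equals $-1$ on the left and $1$ on the right. The eigenvalues of $A_1A_0^{-1}$ are real and distinct, but one of them may vanish and so coincide with the speed of the interface. This is the resonant case.

In the spirit of Dafermos \cite{Dafermos}, one adds the diffusion terms $\eps t\,\del_x(B_0\,\del_xu)$ and $\eps^pt\,\del_{xx}v$, with $\eps,p>0$, and looks for functions of $\xi=x/t$. On an interval $[-M,M]$ containing all wave speeds, and with a prime for $d/d\xi$, the problem is
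\begin{equation}\label{bvp}
\begin{gathered}
\bigl(A_1(u,v)-\xi A_0(u,v)\bigr)u'=\eps\bigl(B_0(u,v)u'\bigr)',\qquad -\xi v'=\eps^p v'',\\
(u,v)(-M)=(u_L,-1),\qquad (u,v)(M)=(u_R,1).
\end{gathered}
\end{equation}
The main result of \cite{BCL1} (Theorems 5.5 and 5.7 there) treats small data and nearby models. It provides solutions of \eqref{bvp} whose total variation is bounded independently of $\eps$, and which converge along a subsequence to an entropy solution on each side of the interface. Our aim is to give a short proof of this result.

For general conservation laws with identity diffusion and no interface, the uniform bound is due to Tzavaras \cite{Tzavaras}. It was extended to nonconservative systems by LeFloch and Tzavaras \cite{LT}, and to diffusion matrices near the identity by Joseph and LeFloch \cite{JL}. These works, like \cite{BCL1}, expand $u'$ on eigenvectors that are evaluated along the unknown solution. The derivatives of these eigenvectors produce source terms, which are controlled by wave interaction estimates. In \cite{BCL1} there are three kinds of such terms (linear, quadratic, and resonant), and the solution is assembled from three nested fixed point arguments. The sequel \cite{BCL2} is devoted to scalar equations.

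We avoid the source terms by never differentiating a coefficient. The diffusive flux $w=B_0u'$ satisfies
$$
\eps w'=(A_*-\xi+E)\,w,
$$
where $A_*$ is a constant matrix and $E$ is uniformly small, although it may vary rapidly. The scalar term $-\xi$ changes the length of $w$ but not its direction. The direction is governed by the gaps between the eigenvalues of $A_*$, and these are unaffected by resonance. We find $N$ solutions, each pointing almost along one eigenvector throughout $[-M,M]$. There is no cancellation in the integral of such a solution, and this gives the total variation bound.

The stability of directions under uniformly small perturbations is classical for linear differential systems with integral separation; see Millionshchikov \cite{Mill} and Palmer \cite{Palmer}. Lemma~\ref{cones} is an elementary version of this fact, proved by the standard device of invariant cones. To our knowledge, it has not previously been used in place of the interaction estimates. The densities $\varphi_i$ in that lemma are analogues of the wave measures of \cite{Tzavaras,JL}. The freezing of coefficients and the passage to the limit follow the usual lines of \cite{Dafermos,Tzavaras,BCL1}. Beyond elementary facts on linear differential equations, we use only the theorems of Arzel\`a--Ascoli, Schauder, and Helly.

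One point in the statement needs care. The two models are meant to be close in \cite{BCL1}, but the hypotheses written there do not restrict the dependence of $A_0$ on $v$, and the proof places $A_0^{-1}$ outside an integral in $\xi$ (Section~5.2 there). With no restriction at all, the uniform bound is false (Example~\ref{counter}). We therefore state a transversality condition. It holds automatically when $A_0$ is constant or nearly constant, and it also allows large variations of $A_0$.

The assumptions are collected in Section~\ref{sec2}. Section~\ref{sec3} contains the linear estimate, and Section~\ref{sec4} deduces the two main theorems from it. Section~\ref{sec5}, which is not needed for their proofs, examines the transversality condition.

\section{Formulation of the coupling problem}\label{sec2}

\subsection{Notation}

Let $\calB(\delta_0)$ be the closed ball of radius $\delta_0$ about the origin of $\RR^N$. The matrix fields $A_0,A_1,B_0$ are smooth on $\calB(\delta_0)\times[-1,1]$, and $A_0$ is invertible. We put
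$$
A=A_1A_0^{-1},\qquad B=B_0A_0^{-1},\qquad A_*=A(0,0).
$$
For $v=\pm1$, the system \eqref{aug} is to reduce to given conservation laws $\del_t\gamma_\pm(u)+\del_xf_\pm(\gamma_\pm(u))=0$, that is,
\begin{equation}\label{consistent}
A_0(u,\pm1)=D\gamma_\pm(u),\qquad A_1(u,\pm1)=Df_\pm(\gamma_\pm(u))\,D\gamma_\pm(u).
\end{equation}

The matrix $A_*$ has eigenvalues $-M<\lambda_1<\dots<\lambda_N<M$, any one of which may be zero, and eigenvectors $r_1,\dots,r_N$. Let $g=\min_i(\lambda_{i+1}-\lambda_i)$, with $g=1$ if $N=1$. We use the scalar product in which the $r_i$ are orthonormal, write matrices in this basis, and measure them in the operator norm. Another choice of norm would only change the constants. Integrals without limits are taken over $[-M,M]$.

The equation for $v$ in \eqref{bvp} has the solution
$$
v^\eps(\xi)=\int_0^\xi e^{-\zeta^2/(2\eps^p)}\,d\zeta\Big/\int_0^M e^{-\zeta^2/(2\eps^p)}\,d\zeta .
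$$
This function is odd and increasing. As $\eps\to0$, it tends to $\sgn\xi$, uniformly outside any neighborhood of $0$.

\subsection{Structural assumptions}

The first assumption is that, for a small $\delta>0$ to be fixed below,
\begin{equation}\label{small}
|A(u,v)-A_*|+|B(u,v)-I|+|A_0(u,v)^{-1}-A_0(0,v)^{-1}|\le\delta
\quad\text{on }\calB(\delta_0)\times[-1,1].
\end{equation}
The second is the transversality of the directions $s_i(v)=A_0(0,v)^{-1}r_i$ in which the waves move $u$:
\begin{equation}\label{trans}
\det\bigl(s_1(v_1),\dots,s_N(v_N)\bigr)\ne0\qquad\text{for all }v_1,\dots,v_N\in[-1,1].
\end{equation}
This determinant then has a fixed sign, and its absolute value has a minimum $d>0$. Unless stated otherwise, the constants $\delta$, $C$, $K$ depend only on $M$, $A_*$, $d$, and $\max_v|A_0(0,v)^{-1}|$.

\begin{remark}
Condition \eqref{small} follows from the standing assumptions of \cite[Section~4.1]{BCL1} once the parameters $\delta_0,\eta,\nu$ of that paper are small. Indeed, those assumptions keep the eigenvalues and eigenvectors of $A(u,v)$ close to those of $A_*$, and $B$ close to $I$. The third term in \eqref{small} tends to zero with $\delta_0$. In contrast with \cite{BCL1}, no derivative in $v$ is required to be small.

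Condition \eqref{trans} always holds if $N=1$. For any $N$, it holds if $|A_0(0,0)A_0(0,v)^{-1}-I|<N^{-1/2}$ for all $v$, since the matrix with columns $A_0(0,0)s_i(v_i)$ is then at distance less than $1$ from $I$. In particular, it holds if $A_0$ does not depend on $v$.
\end{remark}

\section{Existence theory for the linear problem}\label{sec3}

\subsection{Equation satisfied by the diffusive flux}

Fix $\eps>0$ and a continuous function $\bar u:[-M,M]\to\calB(\delta_0)$. In this section, $A$, $B$, and $B_0$ are evaluated at $(\bar u(\xi),v^\eps(\xi))$. In terms of $w=B_0u'$, the problem \eqref{bvp} with frozen coefficients reads
\begin{equation}\label{lin}
u'=B_0^{-1}w,\qquad \eps w'=(A-\xi)B^{-1}w,\qquad u(-M)=u_L,\quad u(M)=u_R .
\end{equation}
We write the equation for $w$ as
\begin{equation}\label{flux}
\eps w'=(A_*-\xi+E)\,w,\qquad E=(A-A_*)B^{-1}+(A_*-\xi)(B^{-1}-I).
\end{equation}
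If $\delta\le1/2$, then $|B^{-1}|\le2$ and $|B^{-1}-I|\le2\delta$. Since $|A_*-\xi|\le2M$ and $B_0^{-1}=A_0^{-1}B^{-1}$, it follows from \eqref{small} that
\begin{equation}\label{err}
|E|\le\rho:=(4M+2)\delta,\qquad |B_0^{-1}-A_0(0,v^\eps)^{-1}|\le C\delta .
\end{equation}
We take $\delta$ so small that, in addition, $\rho\le g/4$ and $\rho<M-\max_i|\lambda_i|$.

\subsection{Elementary waves and their strengths}

The next two statements contain the whole estimate.

\begin{lemma}[One solution in each cone]\label{cones}
Let $\kappa=2\rho/g\le1/2$. For each $i=1,\dots,N$, the system \eqref{flux} has a solution $w_i$ such that $\varphi_i=r_i\cdot w_i$ satisfies
\begin{equation}\label{cone}
\varphi_i>0,\qquad \int\varphi_i\,d\xi=1,\qquad |w_i-\varphi_ir_i|\le2\kappa\,\varphi_i\quad\text{on }[-M,M].
\end{equation}
In particular, $|w_i|\le2\varphi_i$.
\end{lemma}

\begin{proposition}[Uniform estimate for the linear problem]\label{linear}
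If $\delta$ is small enough, then \eqref{lin} has exactly one solution for all $u_L,u_R\in\RR^N$, and
\begin{equation}\label{est}
\int|u'|\,d\xi\le K|u_R-u_L|,\qquad \eps\max|u'|\le K(1+\eps)|u_R-u_L| .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{cones}]
Let $P_k$ be the orthogonal projection onto the span of $r_1,\dots,r_k$, with $P_0=0$. The solutions of \eqref{flux} form a space of dimension $N$. Hence some nontrivial solution $w$ satisfies the $N-1$ linear conditions
\begin{equation}\label{ends}
P_{i-1}w(-M)=0,\qquad (I-P_i)\,w(M)=0 .
\end{equation}
By uniqueness for the initial value problem, $w$ vanishes nowhere. We may thus define
$$
q_k=|P_kw|^2/|w|^2,\qquad 0\le k\le N .
$$

Fix $1\le k\le N-1$ and write $q=q_k$. Decompose the unit vector $e=w/|w|$ as $e=x+y$ with $x=P_ke$, so that $|x|^2=q$ and $|y|^2=1-q$. Differentiating $q$ gives
$$
\frac\eps2\,q'=z\cdot(A_*-\xi+E)\,e,\qquad z=x-qe=(1-q)x-qy .
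$$
We have $z\cdot e=0$, so the term in $\xi$ drops out. Moreover $|z|^2=q(1-q)$, and
$$
z\cdot A_*e=(1-q)\,x\cdot A_*x-q\,y\cdot A_*y\le q(1-q)(\lambda_k-\lambda_{k+1}).
$$
Therefore
$$
\frac\eps2\,q'\le-g\,q(1-q)+\rho\sqrt{q(1-q)} .
$$
The right-hand side is negative when $q=\kappa^2$ or $q=1-\kappa^2$, because there $\sqrt{q(1-q)}>\kappa/2=\rho/g$. So $q_k'<0$ wherever $q_k$ takes one of these two values.

By \eqref{ends}, $q_{i-1}(-M)=0$ and $q_i(M)=1$. At a first point with $q_{i-1}=\kappa^2$ we would have $q_{i-1}'\ge0$, and at a last point with $q_i=1-\kappa^2$ we would have $q_i'\ge0$. Neither point can exist, and so
$$
q_{i-1}<\kappa^2,\qquad q_i>1-\kappa^2\qquad\text{on }[-M,M].
$$
(For $q_0\equiv0$ and $q_N\equiv1$ this is trivial.) It follows that $\varphi=r_i\cdot w$ satisfies
$$
\varphi^2=(q_i-q_{i-1})|w|^2>(1-2\kappa^2)|w|^2\ge|w|^2/2 .
$$
Thus $\varphi$ never vanishes, and $|w-\varphi r_i|^2=|w|^2-\varphi^2\le2\kappa^2|w|^2\le4\kappa^2\varphi^2$. We take $w_i=w/\int\varphi\,d\xi$.
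\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
Let $S$ and $S_0$ be the matrices whose $i$-th columns are, respectively,
$$
\int B_0^{-1}w_i\,d\xi\qquad\text{and}\qquad\int s_i(v^\eps)\,\varphi_i\,d\xi .
$$
By \eqref{err} and \eqref{cone}, we have $|S_0|\le C$ and $|S-S_0|\le C\delta$. The determinant is linear in each column, so
$$
\det S_0=\int_{[-M,M]^N}\det\bigl(s_1(v^\eps(\xi_1)),\dots,s_N(v^\eps(\xi_N))\bigr)\prod_{i=1}^N\varphi_i(\xi_i)\,d\xi_1\cdots d\xi_N .
$$
This is an average of the determinants in \eqref{trans}, and hence $|\det S_0|\ge d$. For small $\delta$ we obtain $|\det S|\ge d/2$, and then $|S^{-1}|\le C$ by Cramer's rule.

In particular, the $w_i$ are linearly independent, and every solution of \eqref{flux} has the form $w=\sum_i\tau_iw_i$. The boundary conditions in \eqref{lin} can be met exactly when $S\tau=u_R-u_L$. This proves existence and uniqueness, and it gives
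$$
\int|w|\,d\xi\le2\sum_i|\tau_i|\le C|u_R-u_L| .
$$
Since $\eps|w'|\le C|w|$ by \eqref{flux}, we also have
\begin{equation}\label{wmax}
\max|w|\le\frac1{2M}\int|w|\,d\xi+\int|w'|\,d\xi\le C\Bigl(1+\frac1\eps\Bigr)|u_R-u_L| .
\end{equation}
Both estimates in \eqref{est} now follow from $|u'|\le C|w|$.
\end{proof}

\section{Construction of the entropy solution}\label{sec4}

\subsection{Riemann problem with diffusion}

From now on, $\delta$ and $K$ are the constants fixed in Section~\ref{sec3}.

\begin{theorem}[Existence and uniform bounds]\label{main}
Assume \eqref{small} and \eqref{trans}, and set $\delta_1=\delta_0/(1+2K)$. For all $u_L,u_R\in\calB(\delta_1)$ and all $\eps,p>0$, the problem \eqref{bvp} has a smooth solution $(u^\eps,v^\eps)$ such that $u^\eps$ takes values in $\calB(\delta_0)$ and
$$
\max|u^\eps-u_L|\le TV(u^\eps)\le K|u_R-u_L|,\qquad \eps\max|(u^\eps)'|\le K(1+\eps)|u_R-u_L| .
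$$
\end{theorem}

\begin{proof}
Let $X$ be the set of continuous functions from $[-M,M]$ to $\calB(\delta_0)$. It is closed and convex in $C^0([-M,M],\RR^N)$. For $\bar u\in X$, let $\calT\bar u$ be the solution $u$ of \eqref{lin}. The first estimate in \eqref{est} gives $|u|\le\delta_1+2K\delta_1=\delta_0$, so $\calT$ maps $X$ into itself. The second estimate and the Arzel\`a--Ascoli theorem show that $\calT(X)$ is relatively compact.

To check continuity, let $W$ be the fundamental matrix of \eqref{flux} with $W(-M)=I$, and put $G(\xi)=\int_{-M}^\xi B_0^{-1}W\,d\zeta$. Both depend continuously on $\bar u$ in the uniform norm. The matrix $G(M)$ is invertible by Proposition~\ref{linear}, and
$$
\calT\bar u=u_L+G(\cdot)\,G(M)^{-1}(u_R-u_L).
$$
So $\calT$ is continuous, and Schauder's theorem provides a fixed point $u^\eps$. Together with its flux $w^\eps$, it solves a first-order differential system with smooth right-hand side, and is therefore smooth. It satisfies \eqref{bvp} and \eqref{est}.
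\end{proof}

\subsection{Passage to the limit}

Let $(U,F)$ be a $C^2$ entropy pair for $f_\pm$, so that $DF=DU\,Df_\pm$. We call it \emph{compatible with the diffusion} if
\begin{equation}\label{compat}
D^2U(\gamma_\pm(u))\bigl(A_0(u,\pm1)z,\;B_0(u,\pm1)z\bigr)\ge0,\qquad u\in\calB(\delta_0),\ z\in\RR^N .
\end{equation}
This is the condition written $\nabla^2\eta_\pm B_{0\pm}\ge0$ in \cite{BCL1}, where $\nabla^2\eta_\pm$ enters as the $u$-derivative of the multiplier $DU(\gamma_\pm(u))$. We extend $u^\eps$ by $u_L$ for $\xi<-M$ and by $u_R$ for $\xi>M$.

\begin{theorem}[The limit is an entropy solution]\label{limit}
In the setting of Theorem~\ref{main}, assume also \eqref{consistent}. Every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges at each point of $\RR$ to a function $u$ with $TV(u)\le K|u_R-u_L|$. This function equals $u_L$ for $\xi<\lambda_1-\rho$ and $u_R$ for $\xi>\lambda_N+\rho$. In the sense of distributions on $\pm\xi>0$, it satisfies
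\begin{equation}\label{laws}
-\xi\,\gamma_\pm(u)'+f_\pm(\gamma_\pm(u))'=0,\qquad -\xi\,U(\gamma_\pm(u))'+F(\gamma_\pm(u))'\le0
\end{equation}
for every entropy pair $(U,F)$ of $f_\pm$ that is compatible with the diffusion.
\end{theorem}

\begin{proof}
Helly's theorem gives the subsequence and the bound on $TV(u)$. In this proof $\eps\le1$, and $C$ may depend on the system and on $U$, but not on $\eps$.

Put $b=\lambda_N+\rho<M$. By \eqref{flux}, we have $\eps\,(|w^\eps|^2)'\le-2(\xi-b)|w^\eps|^2$. Combined with \eqref{wmax}, this yields
$$
|w^\eps(\xi)|\le C\eps^{-1}e^{-(\xi-b)^2/(2\eps)},\qquad b\le\xi\le M .
$$
Hence $u=u_R$ for $\xi>b$. In the same way, $u=u_L$ for $\xi<\lambda_1-\rho$. Since $u$ is constant near $\pm M$ and beyond, it suffices to prove \eqref{laws} on $(0,M)$ and on $(-M,0)$. We treat $(0,M)$; the other interval is handled identically.

Multiply the first equation of \eqref{bvp} by the row vector $\ell=DU(\gamma_+(u^\eps))$. With $B_0=B_0(u^\eps,v^\eps)$, the right-hand side becomes
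$$
\eps\bigl(\ell\,B_0(u^\eps)'\bigr)'-\eps\,D^2U(\gamma_+(u^\eps))\bigl(A_0(u^\eps,1)(u^\eps)',\;B_0(u^\eps)'\bigr).
$$
Now replace $v^\eps$ by $1$ in the last term and on the left-hand side. Because $\eps|(u^\eps)'|\le C$, the error is at most $C(1-v^\eps)|(u^\eps)'|$. By \eqref{consistent} and \eqref{compat}, we obtain
$$
-\xi\,U(\gamma_+(u^\eps))'+F(\gamma_+(u^\eps))'\le\eps\bigl(\ell\,B_0(u^\eps)'\bigr)'+C(1-v^\eps)\,|(u^\eps)'| .
$$
Both terms on the right tend to zero in the sense of distributions on $(0,M)$, since $(u^\eps)'$ is bounded in $L^1$ and $v^\eps\to1$ locally uniformly. The left-hand side converges in the same sense, by dominated convergence. This proves the entropy inequality. Taking for $U$ each coordinate function and its negative, for which \eqref{compat} is trivial, gives the conservation laws.
\end{proof}

\begin{remark}[Scalar equations]
Let $N=1$ and $A_0,B_0>0$, and let $J$ be the closed interval with endpoints $u_L,u_R$. Suppose only that $M>\Lambda:=\max_{J\times[-1,1]}|A|$. A nontrivial solution $w$ of the second equation in \eqref{lin} keeps its sign. So \eqref{lin} has a unique solution, which is monotone and has variation $|u_R-u_L|$. The two proofs above then apply with $J$ in place of $\calB(\delta_0)$ and with constants depending on the data. For the end states one uses $\eps|w|'\le-(\xi-\Lambda)|w|/\max B$ on $[\Lambda,M]$, and its analogue on $[-M,-\Lambda]$. Every convex entropy satisfies \eqref{compat}. This recovers the large data result \cite[Theorem~3.5]{BCL1}, by essentially the argument given there.
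\end{remark}

\section{The role of the transversality condition}\label{sec5}

We first show that some restriction on $A_0$ is unavoidable.

\begin{example}[Unbounded variation without transversality]\label{counter}
Let $N=2$ and $M=2$, and let $R(\alpha)$ be the rotation through the angle $\alpha$. Take
$$
A=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad A_0=B_0=R(-\pi v/2),\qquad A_1=AA_0 .
$$
This couples two copies of the linear system with flux $f_\pm(y)=Ay$, through $\gamma_\pm(u)=R(\mp\pi/2)u$. Since $A$ is constant and $B=I$, all the written assumptions of \cite{BCL1} hold, with $\eta=\nu=0$.

Any solution of \eqref{bvp} has flux $w=(\tau_1\varphi_1,\tau_2\varphi_2)$, where $\varphi_i$ is the probability density on $[-2,2]$ proportional to $e^{-(\xi-\lambda_i)^2/(2\eps)}$, with $\lambda_1=0$ and $\lambda_2=1$. As $u'=R(\pi v^\eps/2)w$, the second component of $u_R-u_L$ equals
$$
\tau_1\int\varphi_1\sin(\pi v^\eps/2)\,d\xi+\tau_2\int\varphi_2\cos(\pi v^\eps/2)\,d\xi .
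$$
The first integral is zero by parity. The second tends to zero with $\eps$, because $\varphi_2$ concentrates at $\xi=1$. If the second component of $u_R-u_L$ is nonzero, however small, then $TV(u^\eps)=\int|w|\,d\xi\ge|\tau_2|\to\infty$.
\end{example}

On the other hand, when $\eps$ is small a nonresonant wave sees only one side of the interface. Accordingly, \eqref{trans} can be reduced to a condition on at most one variable.

\begin{proposition}[A weaker condition for small diffusion]
Suppose that \eqref{trans} is required only for those $(v_1,\dots,v_N)$ with $v_i=\sgn\lambda_i$ whenever $\lambda_i\ne0$, and define $d$ as the minimum over this set. Then Theorems~\ref{main} and~\ref{limit} remain true, with suitable $\delta$ and $K$, for $0<\eps\le\eps_0$. Here $\eps_0>0$ depends only on $p$, $M$, $A_*$, and $A_0(0,\cdot)$.
\end{proposition}

\begin{proof}
Condition \eqref{trans} was used only to bound $|\det S_0|$ from below. Taking the scalar product of \eqref{flux} with $r_i$, we find $|\eps\varphi_i'+(\xi-\lambda_i)\varphi_i|\le2\rho\,\varphi_i$. An integration by parts gives $\int(\xi-\lambda_i)\varphi_i'\,d\xi\ge-1$, since $|\lambda_i|<M$. Therefore
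$$
\int(\xi-\lambda_i)^2\varphi_i\,d\xi\le\eps+4M\rho .
$$
If $\lambda_i\ne0$, the mass of $\varphi_i$ outside the set $|\xi-\lambda_i|\le|\lambda_i|/2$ is thus at most $C(\eps+\delta)$. On that set, $v^\eps\to\sgn\lambda_i$ uniformly. So the $i$-th column of $S_0$ lies within $C\delta+o(1)$ of $s_i(\sgn\lambda_i)$ as $\eps\to0$, uniformly in $\bar u$.

Replace each such column by $s_i(\sgn\lambda_i)$. At most one column is left unchanged, and the new determinant is an average of determinants covered by the hypothesis. These have a common sign, so its absolute value is at least $d$. Hence $|\det S_0|\ge d/2$ for small $\delta$ and $\eps$, and the rest of the proof is as before.
\end{proof}

\end{document}
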